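\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\C}{\mathsf{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Gaussian Many-to-One Channel with Weak Interferers:\\ Sum Capacity Beyond the Degraded Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the Gaussian many-to-one interference channel, in which $L$ transmitters disturb one receiver through cross power gains $a_1,\dots,a_L\leq 1$. Treating interference as noise (TIN) is known to achieve the sum capacity when $\sum_l a_l\leq 1$, i.e., when the interference is a degraded version of the other outputs. Outside this regime, it is natural to ask whether structured or non-Gaussian codes can do better, and what the sum capacity is. Both questions are answered, for every $L$, in two regimes. If $\sum_l a_l^3\leq 1$, then for all powers the sum capacity is achieved by Gaussian TIN with power control, and power control is sometimes necessary. If the gains are arbitrary in $(0,1]$, then full-power Gaussian TIN is optimal as soon as every interferer has a signal-to-noise ratio of at least $P^\star\approx 1.535$ ($1.86$ dB), and this constant cannot be lowered. The first result rests on a subadditivity inequality for the non-Gaussianness of noisy sums, which holds exactly under the cubic condition. For the remaining parameters, the sum capacity is only determined to within $\frac16\log\sum_l a_l^3$.
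\end{abstract}

\section{Introduction}

We consider the Gaussian many-to-one interference channel \cite{BPT,JWV}, the simplest network in which a receiver faces several interferers. With a single interferer of cross power gain $a\leq 1$, Gaussian codebooks and treating interference as noise (TIN) achieve the sum capacity \cite{Costa85,Sason}. With $L\geq2$ interferers, the same conclusion is known when $\sum_l a_l\leq 1$ \cite[Theorem~4]{AV}. This condition covers a fraction $1/L!$ of the cube of weak gains. The difficulty in the rest of the cube is alignment: the interferers may shape their codebooks so that the sum of their signals has a small entropy, and a converse must show that they lose at least as much as the disturbed user gains.

We obtain three results. (i)~We prove that the non-Gaussianness of a noisy sum of independent vectors is at most the total non-Gaussianness of the noisy summands, for all distributions, if and only if the cubes of the noise ratios sum to at most one. (ii)~We deduce the sum capacity for all powers when $\sum_l a_l^3\leq 1$. It is the upper concave envelope of the Gaussian TIN rate, which may exceed the full-power rate. For equal gains, the admissible range grows from $a\leq 1/L$ to $a\leq L^{-1/3}$. We also obtain a range of weighted sum capacities of every weak channel. (iii)~On the whole cube of weak gains, we show that full-power TIN is optimal when each interferer has a signal-to-noise ratio (SNR) of at least $P^\star\approx1.535$. This threshold does not depend on $L$, on the gains, or on the power of the disturbed user, and it is the smallest one with this property.

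Our results do not cover every weak channel. The case that remains requires both $\sum_l a_l^3>1$ and an interferer with SNR below $P^\star$, and is described in Section~\ref{sec:concl}.

\subsection{Related work}

\emph{Related work on the many-to-one channel}: The capacity region is known to within a gap that depends only on the number of users \cite{BPT}; see also \cite{JWV}. The condition $\sum_l a_l\leq1$ of \cite{AV} is recovered in \cite{Tuninetti}. In \cite{CJ}, it is shown to be equivalent to degradedness of the noisy interference with respect to the other outputs. Further exact results, in which the disturbed receiver decodes some of the interferers, appear in \cite{PBC,GCB}. Our converses, in contrast, apply to non-degraded channels in which no interferer is decoded.

\emph{Other related work}: For the two-user channel, the region where TIN is optimal has recently been enlarged in \cite{TJ} by comparing entropies along a path of auxiliary observations. We also integrate along paths, but the obstacle here, a sum of several interferers, is absent with two users. Bursty signaling combined with water-filling is the idea behind the scheme of \cite{Costa11} for the Z-channel, and a reduction from correlated Gaussian inputs to power control is given in \cite{NN} for two users. Hermite perturbations are used in \cite{AZ,Liu} to show that Gaussian inputs can be suboptimal at fixed powers, and Proposition~\ref{prop:sharp} follows this idea.

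Our tools come from the entropic central limit theorem. We use the decomposition of Hoeffding \cite{Hoeffding} in the manner of the variance drop lemmas of \cite{ABBN,MB}, and Lemma~\ref{lem:stam} is a matrix variant of the Fisher information inequalities of \cite{MB}. The observation that a projection contracts more strongly once the linear part is removed goes back to \cite{Brown,JB}. What is new in Theorem~\ref{thm:cubic} is that these tools are applied to summands that share one noise, with inverse Fisher information matrices as weights. This is what allows arbitrary, non-commuting covariance matrices.

\subsection{Organization of the paper}
Section~\ref{sec:aux} states two entropy inequalities for noisy sums. Section~\ref{sec:powers} applies the first one to channels with arbitrary powers, and Section~\ref{sec:gains} applies the second one to channels with arbitrary weak gains. Section~\ref{sec:concl} discusses what is left open. The longer proofs are in the appendices.

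\subsection{Notation}
Logarithms are natural, and $\sum_l$ runs over $\{1,\dots,L\}$. For $x\geq0$, define
\begin{equation}
\C(x)\triangleq\tfrac12\log(1+x),\qquad \psi(x)\triangleq\log(1+x)-\frac{x}{1+x}=x^2\int_0^1\frac{t\,dt}{(1+tx)^2}.
\end{equation}
Thus $\psi'(x)=x/(1+x)^2$, $\psi$ is an increasing bijection of $\mathbb{R}_+$, and $\psi(x)/x^2$ is decreasing. We write $\preceq$ for the positive semidefinite order, $I_n$ for the identity matrix, and $h$ for differential entropy.

\section{Auxiliary problem: Non-Gaussianness of a noisy sum}\label{sec:aux}

Section~\ref{sec:model} describes the setting and Section~\ref{sec:known} collects standard facts. Section~\ref{sec:ineq} states the inequalities on which our converses rest.

\subsection{Model}\label{sec:model}
Let $V_1,\dots,V_L$ be independent centered random vectors in $\mathbb{R}^n$ with finite second moments. Let $(B_t)_{t\geq0}$ be an independent standard Brownian motion in $\mathbb{R}^n$. For noise levels $0<\sigma_l\leq s$, define
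\begin{equation}\label{eq:model}
U_l\triangleq V_l+B_{\sigma_l},\qquad S\triangleq\sum_l V_l+B_s,\qquad \nu_l\triangleq\frac{\sigma_l}{s}.
\end{equation}
Our inequalities only involve the marginal laws of the $U_l$ and of $S$. The common Brownian motion is a coupling used in the proofs.

\begin{defn}
Let $U$ be one of the vectors in \eqref{eq:model}, with density $f_U$. Its score is $\rho_U\triangleq\nabla\log f_U(U)$, and its Fisher information matrix is $J(U)\triangleq\E[\rho_U\rho_U^{T}]$. Its standardized Fisher information, its non-Gaussianness, and its divergence from the white Gaussian law of variance $v>0$ are, respectively,
\begin{equation}
\delta(U)\triangleq\tr\big(\Cov(U)J(U)\big)-n,\quad
\D(U)\triangleq D\big(f_U\Vert\mathcal N(0,\Cov(U))\big),\quad
\D_v(U)\triangleq D\big(f_U\Vert\mathcal N(0,vI_n)\big).
\end{equation}
We abbreviate $\rho_l\triangleq\rho_{U_l}$, $J_l\triangleq J(U_l)$, $\rho\triangleq\rho_S$, and $J\triangleq J(S)$.
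\end{defn}

\subsection{Review of known results}\label{sec:known}

\begin{lem}[e.g., \cite{Stam,Blachman,Rioul}]\label{lem:known}
Let $U=V+B_\sigma$, where $\sigma>0$ and $V$ is independent of $B$ with a finite second moment.
\begin{enumerate}
\item[(i)] $\rho_U=-\sigma^{-1}\E[B_\sigma|U]$. Hence $\E[\rho_U]=0$, $\E[U\rho_U^T]=-I_n$, and $J(U)$ is finite and positive definite.
\item[(ii)] If $W$ is independent of $U$, then $\rho_{U+W}=\E[\rho_U|U+W]$. Hence, in \eqref{eq:model}, $\E[\rho_l|S]=\rho$ and $J\preceq J_l$.
\item[(iii)] (De Bruijn's identity) $\frac{d}{d\sigma}h(V+B_\sigma)=\frac12\tr J(V+B_\sigma)$.
\end{enumerate}
\end{lem}

Since $\E[B_{\sigma_l}|V_1,\dots,V_L,B_s]=\nu_lB_s$, part (i) gives
\begin{equation}\label{eq:noise}
\E[B_s|S]=-s\rho,\qquad \E[B_{\sigma_l}|S]=-\sigma_l\rho.
\end{equation}
We also need two integrated forms of de Bruijn's identity.

\begin{lem}[cf.\ \cite{Barron}]\label{lem:int}
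Let $U=V+B_\sigma$ be as above with $V$ centered. Let $G\sim\mathcal N(0,\Cov(U))$ be independent of $U$, and let $p>0$. Then
\begin{subequations}
\begin{align}
\D(U)&=\int_0^1\delta\big(\sqrt t\,U+\sqrt{1-t}\,G\big)\frac{dt}{2t},\label{eq:int1}\\
\D_{\sigma+p}(U)&=\int_\sigma^\infty\E\big\Vert(t+p)\rho_{V+B_t}+V+B_t\big\Vert^2\frac{dt}{2(t+p)^2}.\label{eq:int2}
\end{align}
\end{subequations}
\end{lem}
\begin{proof}
Both $\D$ and $\delta$ are invariant under invertible linear maps, so for \eqref{eq:int1} we may whiten $U$. The whitened vector still has a non-degenerate Gaussian component. Let $U^t\triangleq\sqrt t\,U+\sqrt{1-t}\,G$. By scaling and Lemma~\ref{lem:known}(iii), $\frac{d}{dt}h(U^t)=-\delta(U^t)/(2t)$ on $(0,1]$. Moreover, $h(G)+\frac n2\log(1-t)\leq h(U^t)\leq h(G)$, so that $h(U^t)\to h(G)$ as $t\to0$. This gives \eqref{eq:int1}. Next,
\begin{equation}\label{eq:Dv}
\D_{t+p}(V+B_t)=\frac n2\log\big(2\pi e(t+p)\big)+\frac{\E\Vert V\Vert^2-np}{2(t+p)}-h(V+B_t).
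\end{equation}
By Lemma~\ref{lem:known}, the derivative of \eqref{eq:Dv} in $t$ is minus the integrand of \eqref{eq:int2}. Since \eqref{eq:Dv} is non-negative and $h(V+B_t)\geq h(B_t)$, it tends to zero as $t\to\infty$.
\end{proof}

\subsection{Two subadditivity inequalities}\label{sec:ineq}

The first inequality compares each vector with the Gaussian vector of the same covariance. It makes no assumption on the powers.

\begin{thm}\label{thm:cubic}
Let $w_1,\dots,w_L\geq1$ satisfy $\sum_l\nu_l^3/w_l\leq1$. Then
\begin{equation}\label{eq:cubic}
\delta(S)\leq\sum_l w_l\,\delta(U_l)\qquad\text{and}\qquad \D(S)\leq\sum_l w_l\,\D(U_l).
\end{equation}
\end{thm}
\begin{proof}
See Appendix~\ref{app:cubic}.
\end{proof}

The exponent three is optimal.

\begin{prop}\label{prop:sharp}
If $\sum_l\nu_l^3/w_l>1$, then the second inequality in \eqref{eq:cubic} fails for some bounded scalar $V_1,\dots,V_L$.
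\end{prop}
\begin{proof}
By scaling, let $s=1$. For a bounded scalar $X$ with zero mean and unit variance, the low-SNR expansion in \cite{GWSV} gives
$I(X;\sqrt\gamma X+B_1)=\C(\gamma)-\frac1{12}(\E[X^3])^2\gamma^3+O(\gamma^4)$. Hence, for a bounded centered $W$,
\begin{equation}
\D(\epsilon W+B_\sigma)=\frac{(\E[W^3])^2}{12\sigma^3}\,\epsilon^6+O(\epsilon^8).
\end{equation}
Take $V_l=\epsilon W_l$ with $\E[W_l^3]=\nu_l^3/w_l$, and let $\kappa\triangleq\sum_l\nu_l^3/w_l>1$. Third moments of independent centered variables add. Up to $O(\epsilon^8)$, the left-hand side is thus $\kappa^2\epsilon^6/12$ and the right-hand side is $\kappa\epsilon^6/12$.
\end{proof}

The second inequality compares each vector with a fixed white Gaussian vector. It allows all noise ratios in $(0,1]$.

\begin{thm}\label{thm:white}
Let $s=1$, let $p_1,\dots,p_L>0$, and let $p\triangleq\sum_l p_l$. If
\begin{equation}\label{eq:cond}
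\sum_l\frac{p_l^2}{\psi\big(\min(p_l/\sigma_l,\,p)\big)}\leq\frac{p^2}{\psi(p)},
\end{equation}
then $\D_{1+p}(S)\leq\sum_l\D_{\sigma_l+p_l}(U_l)$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:white}.
\end{proof}

\section{Many-to-one channel with arbitrary powers}\label{sec:powers}

We define the channel in Section~\ref{sec:problem} and determine its sum capacity under the cubic condition in Section~\ref{sec:cap}. Section~\ref{sec:burst} shows that constant powers are not always sufficient.

\subsection{Problem statement}\label{sec:problem}
There are $L+1$ transmitter--receiver pairs, indexed by $0,\dots,L$. Over $n$ channel uses, the outputs are
\begin{subequations}
\begin{align}
Y_0&\triangleq X_0+\sum_l\sqrt{a_l}\,X_l+Z_0,\\
Y_l&\triangleq X_l+Z_l,\qquad l\in\{1,\dots,L\},
\end{align}
\end{subequations}
where $Z_0,\dots,Z_L$ are independent $\mathcal N(0,I_n)$ vectors. Throughout, the interferers are weak, i.e., $a_l\in(0,1]$. The powers are $\mathbf P\triangleq(P_0,\dots,P_L)$, with all entries positive.

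\begin{defn}
In a code of length $n$ and rates $(R_0,\dots,R_L)$, each Transmitter $k$ maps a message, uniform on a set of size $\lceil e^{nR_k}\rceil$, to $X_k\in\mathbb R^n$ with $\E\Vert X_k\Vert^2\leq nP_k$. Receiver $k$ estimates this message from $Y_k$. The messages are independent. A rate tuple is achievable if the average error probability vanishes along some sequence of codes. For weights $\mathbf w=(w_1,\dots,w_L)$, let $C_{\mathbf w}(\mathbf P)$ be the supremum of $R_0+\sum_l w_lR_l$ over achievable tuples.
\end{defn}

With powers $\mathbf q\in\mathbb R_+^{L+1}$, Gaussian codebooks and TIN achieve the weighted sum rate
\begin{equation}
r_{\mathbf w}(\mathbf q)\triangleq\C\Big(\frac{q_0}{1+\sum_l a_lq_l}\Big)+\sum_l w_l\,\C(q_l).
\end{equation}
Dividing time into slots with different powers, which we call power control, achieves the upper concave envelope
\begin{equation}\label{eq:env}
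\bar r_{\mathbf w}(\mathbf P)\triangleq\sup\Big\{\sum_j\theta_j\,r_{\mathbf w}(\mathbf q^j):\ \theta_j\geq0,\ \sum_j\theta_j=1,\ \sum_j\theta_j\mathbf q^j\leq\mathbf P\Big\}.
\end{equation}
The sums are finite, and $L+3$ slots suffice by Carath\'eodory's theorem. When all weights equal one, we write $C_\Sigma$, $r$, and $\bar r$.

\subsection{Sum capacity under the cubic condition}\label{sec:cap}

\begin{thm}\label{thm:main}
$(i)$ If $\sum_l a_l^3\leq1$, then $C_\Sigma(\mathbf P)=\bar r(\mathbf P)$ for all $\mathbf P$.\\
$(ii)$ More generally, if $w_l\geq1$ for all $l$ and $\sum_l a_l^3/w_l\leq1$, then $C_{\mathbf w}(\mathbf P)=\bar r_{\mathbf w}(\mathbf P)$ for all $\mathbf P$.
\end{thm}
\begin{proof}
It suffices to prove the converse of $(ii)$. By Fano's inequality, we need to bound
$\mathcal I\triangleq I(X_0;Y_0)+\sum_l w_lI(X_l;Y_l)$ by $n\bar r_{\mathbf w}(\mathbf P)$ for independent inputs that meet the power constraints. Subtracting the means preserves $\mathcal I$ and the constraints, so we take the inputs centered.

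Let $K_k\triangleq\Cov(X_k)$ and $K\triangleq\sum_l a_lK_l$. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $K$, and set $q_k^j\triangleq e_j^TK_ke_j$. We use \eqref{eq:model} with
\begin{equation}\label{eq:subst}
V_l=\sqrt{a_l}\,X_l,\qquad\sigma_l=a_l,\qquad s=1,
\end{equation}
so that $U_l$ has the law of $\sqrt{a_l}\,Y_l$ and $I(X_0;Y_0)=h(Y_0)-h(S)$. Then
\begin{subequations}
\begin{align}
\mathcal I&\leq\frac12\log\frac{\det(I_n+K_0+K)}{\det(I_n+K)}+\sum_l\frac{w_l}2\log\det(I_n+K_l)+\D(S)-\sum_l w_l\D(U_l)\label{eq:m1}\\
&\leq\sum_{j=1}^n r_{\mathbf w}(\mathbf q^j)+\D(S)-\sum_l w_l\D(U_l)\label{eq:m2}\\
&\leq n\bar r_{\mathbf w}(\mathbf P)+\D(S)-\sum_l w_l\D(U_l)\label{eq:m3}\\
&\leq n\bar r_{\mathbf w}(\mathbf P),\label{eq:m4}
\end{align}
\end{subequations}
where \eqref{eq:m1} holds because $h(U)=\frac12\log\det(2\pi e\Cov(U))-\D(U)$ and $\D(Y_0)\geq0$, \eqref{eq:m2} holds by Hadamard's inequality in the basis $(e_j)$, which is an equality for $I_n+K$, \eqref{eq:m3} holds because $\sum_jq_k^j=\tr K_k\leq nP_k$, and \eqref{eq:m4} holds by Theorem~\ref{thm:cubic}.
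\end{proof}

Part $(ii)$ applies to every weak channel, for instance with any weights $w_l\geq\max(1,\sum_{k=1}^La_k^3)$. The same proof bounds the sum capacity when the cubic condition fails.

\begin{cor}\label{cor:gap}
If $\sum_l a_l^3>1$, then $\bar r(\mathbf P)\leq C_\Sigma(\mathbf P)\leq\bar r(\mathbf P)+\frac16\log\sum_l a_l^3$ for all $\mathbf P$.
\end{cor}
\begin{proof}
Let $T\triangleq\sum_lV_l$ and $s'\triangleq(\sum_l a_l^3)^{1/3}$. For $t>0$, we have $\D(T+B_t)=\frac12\log\det(I_n+K/t)-I(T;T+B_t)$. The mutual information is non-increasing in $t$, so
$\D(T+B_1)\leq\D(T+B_{s'})+\frac n2\log s'$. By Theorem~\ref{thm:cubic} with noise level $s'$, $\D(T+B_{s'})\leq\sum_l\D(U_l)$. Substitute these two bounds in \eqref{eq:m3}.
\end{proof}

\subsection{Power control may be necessary}\label{sec:burst}

Let $p\triangleq\sum_l a_lP_l$ be the total interference power.

\begin{prop}\label{prop:burst}
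If $\sum_l\psi(P_l)<\psi(p)$, then $\bar r(\mathbf P)>r(\mathbf P)$ for every $P_0>0$.
\end{prop}
\begin{proof}
During a fraction $\theta$ of the time, let the interferers use the powers $P_l/\theta$ and let Transmitter~$0$ use $P_0+p-p/\theta$. During the remaining time, let the interferers be silent and let Transmitter~$0$ use $P_0+p$. This is feasible when $p/(P_0+p)\leq\theta\leq1$, and the sum rate is
\begin{equation}\label{eq:burst}
\C(P_0+p)+\theta\Big[\sum_l\C(P_l/\theta)-\C(p/\theta)\Big].
\end{equation}
At $\theta=1$, \eqref{eq:burst} equals $r(\mathbf P)$ and has derivative $\frac12[\sum_l\psi(P_l)-\psi(p)]<0$.
\end{proof}

\begin{rem}
Suppose that $\sum_l a_l^3\leq1<\sum_l a_l^2$ and $P_l=\epsilon a_l$. Since $\psi(x)\sim x^2/2$ at zero, Proposition~\ref{prop:burst} applies for small $\epsilon$. Theorem~\ref{thm:main} therefore gives the sum capacity of channels for which full-power TIN is strictly suboptimal.
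\end{rem}

\section{Many-to-one channel with arbitrary weak gains}\label{sec:gains}

We now drop the cubic condition. Section~\ref{sec:full} gives conditions under which full-power TIN is optimal. Section~\ref{sec:sym} treats identical interferers, including powers for which it is not.

\subsection{Optimality of full-power transmission}\label{sec:full}

\begin{thm}\label{thm:tin}
Let $p\triangleq\sum_l a_lP_l$. If
\begin{equation}\label{eq:tin}
\sum_l\frac{(a_lP_l)^2}{\psi\big(\min(P_l,p)\big)}\leq\frac{p^2}{\psi(p)},
\end{equation}
then, for every $P_0$,
\begin{equation}\label{eq:tinrate}
C_\Sigma(\mathbf P)=\C\Big(\frac{P_0}{1+p}\Big)+\sum_l\C(P_l).
\end{equation}
\end{thm}
\begin{proof}
The right-hand side of \eqref{eq:tinrate} is $r(\mathbf P)$, which is achievable. For the converse, take centered inputs, use \eqref{eq:subst}, and set $p_l\triangleq a_lP_l$ and $k_l\triangleq\E\Vert V_l\Vert^2/n$. Then
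\begin{subequations}
\begin{align}
&\sum_l I(X_l;Y_l)-\big[h(S)-h(Z_0)\big]\nonumber\\
&\quad=n\Big[\sum_l\C(P_l)-\C(p)\Big]+\frac n2\sum_l(k_l-p_l)\Big(\frac1{a_l+p_l}-\frac1{1+p}\Big)+\D_{1+p}(S)-\sum_l\D_{a_l+p_l}(U_l)\label{eq:t1}\\
&\quad\leq n\Big[\sum_l\C(P_l)-\C(p)\Big]+\frac n2\sum_l(k_l-p_l)\Big(\frac1{a_l+p_l}-\frac1{1+p}\Big),\label{eq:t2}
\end{align}
\end{subequations}
where \eqref{eq:t1} holds by \eqref{eq:Dv}, and \eqref{eq:t2} holds by Theorem~\ref{thm:white}. The last sum is non-positive because $k_l\leq p_l$ and $a_l+p_l\leq1+p$. Adding $h(Y_0)-h(Z_0)\leq n\C(P_0+p)$ gives $\sum_{k=0}^LI(X_k;Y_k)\leq nr(\mathbf P)$, and Fano's inequality concludes the proof.
\end{proof}

The function $2\psi(x)-\psi(2x)$ vanishes at zero, tends to infinity, and has a derivative with the sign of $2x^2-1$. It thus has a unique positive root
\begin{equation}
P^\star\approx1.535,
\end{equation}
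and is negative on $(0,P^\star)$.

\begin{thm}\label{thm:threshold}
$(i)$ If $P_l\geq P^\star$ for all $l\in\{1,\dots,L\}$, then \eqref{eq:tinrate} holds for every $L$, all gains in $(0,1]$, and every $P_0$.\\
$(ii)$ Statement $(i)$ is false for every constant smaller than $P^\star$.
\end{thm}
\begin{proof}
Part $(i)$ is proved in Appendix~\ref{app:threshold}. For $(ii)$, apply Proposition~\ref{prop:burst} with $L=2$, $a_1=a_2=1$, and $P_1=P_2<P^\star$.
\end{proof}

\subsection{Identical interferers}\label{sec:sym}

Let $a_l=a$ and $P_l=P$ for all $l\geq1$. If $La^2\leq1$, then Theorem~\ref{thm:main} applies, so assume $La^2>1$. This implies $L\geq2$ and $La>1$. Define
\begin{equation}
F(x)\triangleq L\,\C(x)-\C(Lax),\qquad\chi(x)\triangleq L\psi(x)-\psi(Lax)=2\big[F(x)-xF'(x)\big].
\end{equation}
The derivative $\chi'(x)$ has the sign of $\frac{1+Lax}{1+x}-a\sqrt L$, which increases from a negative value to a positive one. Since $\chi(0)=0$ and $\chi(x)\to\infty$, the function $\chi$ has a unique positive root $x^\star$, and is positive beyond it.

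\begin{thm}\label{thm:sym}
$(i)$ If $P\geq x^\star$, then \eqref{eq:tinrate} holds.\\
$(ii)$ If $P<x^\star$ and $P_0\geq La(x^\star-P)$, then
\begin{equation}\label{eq:sym}
C_\Sigma(\mathbf P)=\C(P_0+LaP)+\frac{P}{x^\star}F(x^\star).
\end{equation}
\end{thm}
\begin{proof}
Since $p=LaP>P$, condition \eqref{eq:tin} reads $\chi(P)\geq0$, which proves $(i)$. In case $(ii)$, the rate \eqref{eq:sym} is achieved by \eqref{eq:burst} with $\theta=P/x^\star$. For the converse, observe that \eqref{eq:t2} does not use the power constraints. We may thus apply it with $x^\star$ in place of $P_l$. Since $k_l\leq aP$, its right-hand side is at most
$n[F(x^\star)+(P-x^\star)F'(x^\star)]$, which equals $nPF(x^\star)/x^\star$ because $\chi(x^\star)=0$. It remains to add $h(Y_0)-h(Z_0)\leq n\C(P_0+LaP)$.
\end{proof}

As an example, let $L=2$, $a=1$, $P=1/2$, and $P_0=3$. Then $x^\star=P^\star$, and the sum capacity is approximately $0.879$ nats, whereas full-power TIN achieves approximately $0.864$ nats.

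\section{Concluding Remarks}\label{sec:concl}

We determined the sum capacity of the weak Gaussian many-to-one channel, for any number of users, in two regimes. When $\sum_l a_l^3\leq1$, Gaussian TIN with power control is optimal for all powers. When every interferer has SNR at least $P^\star$, full-power Gaussian TIN is optimal for all weak gains. In both regimes, structured codes cannot increase the sum rate.

The exact sum capacity remains open when $\sum_l a_l^3>1$ and \eqref{eq:tin} fails, apart from the channels of Theorem~\ref{thm:sym}. There, Corollary~\ref{cor:gap} leaves a gap, which is at most $1/6$ bit for three users. Proposition~\ref{prop:sharp} shows that the step \eqref{eq:m4} is then invalid. It does not show that Gaussian TIN with power control is suboptimal.

\appendices

\section{Proof of Theorem~\ref{thm:cubic}}\label{app:cubic}

\subsection{Preliminaries}

We first bound the total variance that the vectors $U_l$ can extract from a function of $S$.

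\begin{lem}\label{lem:drop}
Let $f$ be a centered, square-integrable, $\mathbb R^n$-valued function of $S$, and let $g_l\triangleq\E[f|U_l]$. Let either $k=1$, or $k=2$ and $\E[fB_s^T]=0$. Let $M,M_1,\dots,M_L$ be positive semidefinite matrices such that $M_l\preceq M$ for all $l$ and $\sum_l\nu_l^kM_l\preceq M$. Then
\begin{equation}
\sum_l\tr\big(M_l\Cov(g_l)\big)\leq\tr\big(M\Cov(f)\big).
\end{equation}
\end{lem}
\begin{proof}
Define $f_0\triangleq\E[f|B_s]$ and $f_l\triangleq\E[f|V_l,B_s]-f_0$, with covariance matrices $\Gamma_0$ and $\Gamma_l$. Given $B_s$, the vectors $f_1,\dots,f_L$ are centered and independent. Hence $f_0,f_1,\dots,f_L$, and $f-f_0-\sum_lf_l$ are pairwise uncorrelated, and
\begin{equation}\label{eq:d1}
\Gamma_0+\sum_l\Gamma_l\preceq\Cov(f).
\end{equation}
Given $B_s$, the vector $B_{\sigma_l}$ is independent of $(V_1,\dots,V_L)$. Thus $\E[f|V_l,B_{\sigma_l},B_s]=f_0+f_l$ and $\E[f_l|B_{\sigma_l},B_s]=0$. It follows that
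\begin{equation}\label{eq:d2}
\E[f|V_l,B_{\sigma_l}]=\E[f_0|B_{\sigma_l}]+\E[f_l|V_l,B_{\sigma_l}],
\end{equation}
and that the two terms on the right are uncorrelated. The second one has covariance at most $\Gamma_l$.

For the first one, expand $f_0=\sum_\alpha c_\alpha H_\alpha(B_s/\sqrt s)$ in the orthonormal Hermite polynomials of $\mathbb R^n$, with $c_\alpha\in\mathbb R^n$. The assumptions on $f$ give $c_\alpha=0$ whenever the degree $|\alpha|$ is less than $k$. By Mehler's formula, $\E[H_\alpha(B_s/\sqrt s)|B_{\sigma_l}]=\nu_l^{|\alpha|/2}H_\alpha(B_{\sigma_l}/\sqrt{\sigma_l})$. The first term of \eqref{eq:d2} therefore has covariance $\sum_\alpha\nu_l^{|\alpha|}c_\alpha c_\alpha^T\preceq\nu_l^k\Gamma_0$.

Since $U_l$ is a function of $(V_l,B_{\sigma_l})$, we obtain $\Cov(g_l)\preceq\nu_l^k\Gamma_0+\Gamma_l$. Finally,
\begin{subequations}
\begin{align}
\sum_l\tr\big(M_l\Cov(g_l)\big)&\leq\tr\Big(\sum_l\nu_l^kM_l\,\Gamma_0\Big)+\sum_l\tr(M_l\Gamma_l)\\
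&\leq\tr\Big(M\Big(\Gamma_0+\sum_l\Gamma_l\Big)\Big)\label{eq:d3}\\
&\leq\tr\big(M\Cov(f)\big),\label{eq:d4}
\end{align}
\end{subequations}
where \eqref{eq:d3} holds by the assumptions on the matrices, and \eqref{eq:d4} holds by \eqref{eq:d1}.
\end{proof}

We use Lemma~\ref{lem:drop} twice. The case $k=1$ shows that the inverse Fisher information matrices are admissible weights for the case $k=2$. The two exponents add up to the cube in Theorem~\ref{thm:cubic}.

\begin{lem}\label{lem:stam}
If $m_l\in[0,1]$ and $\sum_l m_l\nu_l\leq1$, then $\sum_l m_lJ_l^{-1}\preceq J^{-1}$.
\end{lem}
\begin{proof}
Let $f=\rho$ and $g_l=\E[\rho|U_l]$. For $u\in\mathbb R^n$, apply Lemma~\ref{lem:drop} with $k=1$, $M=uu^T$, and $M_l=m_luu^T$. Since $u$ is arbitrary, $\sum_l m_l\Cov(g_l)\preceq J$. By Lemma~\ref{lem:known}(ii), $\E[g_l\rho_l^T]=\E[\rho\rho_l^T]=J$, so that
\begin{equation}
0\preceq\Cov\big(g_l-JJ_l^{-1}\rho_l\big)=\Cov(g_l)-JJ_l^{-1}J.
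\end{equation}
Hence $\sum_l m_lJJ_l^{-1}J\preceq J$. Multiply by $J^{-1}$ on both sides.
\end{proof}

\subsection{Fisher information inequality}

Define
\begin{equation}
f\triangleq\rho+JS,\qquad g_l\triangleq\E[f|U_l],\qquad\zeta_l\triangleq U_l+J_l^{-1}\rho_l.
\end{equation}
By Lemma~\ref{lem:known}(i), $\Cov(f)=J\Cov(S)J-J$ and $\Cov(\zeta_l)=\Cov(U_l)-J_l^{-1}$, and
\begin{equation}\label{eq:f1}
\E\langle f,S\rangle=\tr\big(J^{-1}\Cov(f)\big)=\delta(S),\qquad\tr\big(J_l\Cov(\zeta_l)\big)=\delta(U_l).
\end{equation}
Moreover, $\E[f\rho^T]=J-J=0$. Since $f$ is a function of $S$, \eqref{eq:noise} and Lemma~\ref{lem:known}(ii) then give
\begin{equation}\label{eq:f2}
\E[fB_s^T]=\E[fB_{\sigma_l}^T]=\E[f\rho_l^T]=0.
\end{equation}

Set $M\triangleq J^{-1}$ and $M_l\triangleq J_l^{-1}/w_l$. We have $M_l\preceq M$ because $J\preceq J_l$ and $w_l\geq1$. The numbers $m_l=\nu_l^2/w_l$ lie in $[0,1]$ and satisfy $\sum_lm_l\nu_l=\sum_l\nu_l^3/w_l\leq1$, so Lemma~\ref{lem:stam} gives $\sum_l\nu_l^2M_l\preceq M$. Together with \eqref{eq:f2}, this shows that Lemma~\ref{lem:drop} applies with $k=2$. Then
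\begin{subequations}
\begin{align}
\delta(S)&=\sum_l\E\langle f,V_l\rangle\label{eq:g1}\\
&=\sum_l\E\langle g_l,\zeta_l\rangle\label{eq:g2}\\
&\leq\frac12\sum_l\tr\big(M_l\Cov(g_l)\big)+\frac12\sum_l w_l\tr\big(J_l\Cov(\zeta_l)\big)\label{eq:g3}\\
&\leq\frac12\delta(S)+\frac12\sum_l w_l\,\delta(U_l),\label{eq:g4}
\end{align}
\end{subequations}
where \eqref{eq:g1} holds by \eqref{eq:f1} and \eqref{eq:f2}, \eqref{eq:g2} holds by \eqref{eq:f2} and because $\zeta_l$ is a function of $U_l$, \eqref{eq:g3} holds because $2\langle x,y\rangle\leq x^TM_lx+y^TM_l^{-1}y$, and \eqref{eq:g4} holds by Lemma~\ref{lem:drop} and \eqref{eq:f1}. As $\delta(S)$ is finite, the first inequality in \eqref{eq:cubic} follows.

\subsection{Entropy inequality}

Let $G_l\sim\mathcal N(0,\Cov(V_l))$ be independent of each other and of all other variables. For $t\in(0,1]$, apply the first inequality in \eqref{eq:cubic} to the independent vectors $\sqrt t\,V_l+\sqrt{1-t}\,G_l$, with the same noise levels. In law, this replaces each $U\in\{U_1,\dots,U_L,S\}$ by $\sqrt t\,U+\sqrt{1-t}\,G$, where $G\sim\mathcal N(0,\Cov(U))$ is independent of $U$. Dividing by $2t$, integrating over $t$, and using \eqref{eq:int1} gives the second inequality in \eqref{eq:cubic}.

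\section{Proof of Theorem~\ref{thm:white}}\label{app:white}

\subsection{An inequality at fixed noise levels}

Consider \eqref{eq:model} with arbitrary noise levels $\sigma_l\leq s$, and define
\begin{equation}
u\triangleq(s+p)\rho+S,\qquad u_l\triangleq(\sigma_l+p_l)\rho_l+U_l.
\end{equation}
By \eqref{eq:noise} and Lemma~\ref{lem:known}(ii), $\E[u_l|S]=p_l\rho+\E[V_l|S]$ and $\sum_l\E[V_l|S]=S+s\rho$. Hence $u=\sum_l\E[u_l|S]$. Let $m_l\in(0,1]$ satisfy $\sum_l m_l\nu_l\leq1$. Then
\begin{equation}
\E\Vert u\Vert^2=\sum_l\E\big\langle\E[u|U_l],u_l\big\rangle\leq\frac12\sum_l m_l\,\E\big\Vert\E[u|U_l]\big\Vert^2+\frac12\sum_l\frac{\E\Vert u_l\Vert^2}{m_l}.
\end{equation}
By Lemma~\ref{lem:drop} with $k=1$, $M=I_n$, and $M_l=m_lI_n$, the first sum on the right is at most $\E\Vert u\Vert^2$. Therefore
\begin{equation}\label{eq:w1}
\E\Vert u\Vert^2\leq\sum_l\frac{\E\Vert u_l\Vert^2}{m_l}.
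\end{equation}

\subsection{A path of noise levels}

Define
\begin{equation}
\beta_l\triangleq\frac{p_l}{p},\qquad\tau_l\triangleq\frac{\psi(\min(p_l/\sigma_l,p))}{\psi(p)}\in(0,1],\qquad\lambda_l\triangleq\frac{\beta_l^2}{\tau_l},
\end{equation}
so that \eqref{eq:cond} reads $\sum_l\lambda_l\leq1$. For $t\geq1$, let $x\triangleq p/t$, let $x_l\in(0,x]$ solve $\psi(x_l)=\tau_l\psi(x)$, and set
\begin{equation}
t_l\triangleq\frac{p_l}{x_l},\qquad m_l\triangleq\frac{\lambda_l\,t}{t_l}.
\end{equation}
Each $t_l$ is a smooth increasing function of $t$. At $t=1$, it equals $p_l/\min(p_l/\sigma_l,p)\geq\sigma_l$. We check that \eqref{eq:w1} applies with $(t_1,\dots,t_L,t)$ in place of $(\sigma_1,\dots,\sigma_L,s)$.

First, $t_l\leq t$. This is equivalent to $x_l\geq\beta_lx$, i.e., to $\phi(x)\triangleq\psi(\beta_lx)-\tau_l\psi(x)\leq0$. We have
\begin{equation}
\phi'(x)=\frac{x}{(1+x)^2}\left[\beta_l^2\Big(\frac{1+x}{1+\beta_lx}\Big)^2-\tau_l\right].
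\end{equation}
The bracket is non-decreasing in $x$, so the maximum of $\phi$ on $[0,p]$ is attained at an endpoint. Now $\phi(0)=0$, and $\phi(p)=\psi(p_l)-\psi(\min(p_l/\sigma_l,p))\leq0$ because $\sigma_l\leq1$.

Second, $m_l\leq1$. Since $\psi(x)/x^2$ is decreasing and $x_l\leq x$, we have $x_l/x\leq\sqrt{\tau_l}$. Hence $m_l=\beta_lx_l/(\tau_lx)\leq\sqrt{\lambda_l}\leq1$.

Third, $\sum_l m_lt_l/t=\sum_l\lambda_l\leq1$.

\subsection{Integration}

Differentiating $\psi(p_l/t_l)=\tau_l\psi(p/t)$ gives
\begin{equation}\label{eq:w2}
\frac{p_l^2\,dt_l}{t_l(t_l+p_l)^2}=\frac{\tau_l\,p^2\,dt}{t(t+p)^2},\qquad\text{i.e.,}\qquad\frac{dt_l}{(t_l+p_l)^2}=\frac{dt}{m_l(t+p)^2}.
\end{equation}
Write $u(t)$ and $u_l(t_l)$ for the vectors $u$ and $u_l$ at the indicated noise levels. Then
\begin{subequations}
\begin{align}
\D_{1+p}(S)&=\int_1^\infty\frac{\E\Vert u(t)\Vert^2}{2(t+p)^2}\,dt\label{eq:w3}\\
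&\leq\sum_l\int_1^\infty\frac{\E\Vert u_l(t_l)\Vert^2}{2m_l(t+p)^2}\,dt\label{eq:w4}\\
&\leq\sum_l\int_{\sigma_l}^\infty\frac{\E\Vert u_l(t_l)\Vert^2}{2(t_l+p_l)^2}\,dt_l\label{eq:w5}\\
&=\sum_l\D_{\sigma_l+p_l}(U_l),\label{eq:w6}
\end{align}
\end{subequations}
where \eqref{eq:w3} and \eqref{eq:w6} hold by \eqref{eq:int2}, \eqref{eq:w4} holds by \eqref{eq:w1}, and \eqref{eq:w5} holds by \eqref{eq:w2} and because $t_l\geq\sigma_l$.

\section{Proof of Theorem~\ref{thm:threshold}$(i)$}\label{app:threshold}

\subsection{Preliminaries}

Define $\eta(x)\triangleq x/\psi(x)$ and $g(x)\triangleq x\eta(x)$. The function $x\psi'(x)-\psi(x)$ vanishes at zero, has derivative $x(1-x)/(1+x)^3$, and tends to $-\infty$. It thus changes sign once, and $\eta$ first decreases and then increases. By the definition of $P^\star$, $\eta^\star\triangleq\eta(P^\star)=\eta(2P^\star)$. Consequently,
\begin{equation}\label{eq:e1}
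\eta\leq\eta^\star\text{ on }[P^\star,2P^\star],\qquad\eta\text{ is increasing on }[2P^\star,\infty).
\end{equation}
We have $\psi(1)\approx0.193$, $\psi(2)\approx0.432$, and $\psi(4)\approx0.809$. Hence $2\psi(1)<\psi(2)$ and $2\psi(2)>\psi(4)$, so that $1<P^\star<2$ and $\eta^\star\leq\eta(4)<5$. Also, $\eta\geq4$ because $\psi'\leq1/4$.

On $[P^\star,2P^\star]\subset[1,4]$, we have $4/25\leq\psi'\leq1/4$, and thus $16/25\leq\eta\psi'\leq5/4$. Since $g'=\eta\,(2-\eta\psi')$, we obtain
\begin{equation}\label{eq:e2}
\frac{\eta^\star}{2}\leq g'\leq\frac{3\eta^\star}{2}\qquad\text{on }[P^\star,2P^\star].
\end{equation}

\subsection{Verification of \eqref{eq:tin}}

Let $p_l\triangleq a_lP_l$. By Theorem~\ref{thm:tin}, it suffices to verify \eqref{eq:tin}. If $p\leq P^\star$, then $\min(P_l,p)=p$, and \eqref{eq:tin} reduces to $\sum_lp_l^2\leq p^2$, which is true. If $p>P^\star$, then $\min(P_l,p)\geq\max(p_l,P^\star)$, and it is enough to show that
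\begin{equation}\label{eq:e3}
A\triangleq\sum_l\frac{p_l^2}{\psi(\max(p_l,P^\star))}\leq g(p).
\end{equation}

\textbf{Case 1}: $p\geq2P^\star$. By \eqref{eq:e1}, $p_l/\psi(\max(p_l,P^\star))\leq\eta(\max(p_l,P^\star))\leq\eta(p)$. Hence $A\leq p\,\eta(p)=g(p)$.

\textbf{Case 2}: $P^\star<p<2P^\star$. Let $x\triangleq\max(P^\star,p_1,\dots,p_L)$ and $y\triangleq p-x\in[0,P^\star)$. We claim that
\begin{equation}\label{eq:e4}
A\leq g(x)+\frac{y^2}{\psi(P^\star)}=g(x)+\frac{\eta^\star y^2}{P^\star}.
\end{equation}
If some $p_l$ exceeds $P^\star$, then it equals $x$ and the others sum to $y$, which gives \eqref{eq:e4}. Otherwise, $(p_1,\dots,p_L)$ is majorized by $(P^\star,y,0,\dots,0)$, so that $\sum_lp_l^2\leq(P^\star)^2+y^2$, which also gives \eqref{eq:e4}.

It remains to show that $g(p)-g(x)\geq\eta^\star y^2/P^\star$. If $y\leq P^\star/2$, this follows from the lower bound in \eqref{eq:e2}. If $y>P^\star/2$, then
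\begin{subequations}
\begin{align}
g(p)-g(x)&\geq2\eta^\star P^\star-\frac{3\eta^\star}{2}(2P^\star-p)-\eta^\star x\label{eq:e5}\\
&=\eta^\star\Big(y-\frac{2P^\star-p}{2}\Big)\\
&\geq\eta^\star\Big(y-\frac{P^\star-y}{2}\Big)\label{eq:e6}\\
&\geq\frac{\eta^\star y^2}{P^\star},\label{eq:e7}
\end{align}
\end{subequations}
where \eqref{eq:e5} holds by the upper bound in \eqref{eq:e2} and by \eqref{eq:e1}, \eqref{eq:e6} holds because $x\geq P^\star$, and \eqref{eq:e7} holds because $(P^\star-y)(y/P^\star-1/2)\geq0$. This proves \eqref{eq:e3}.

\end{document}
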